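# A short self-contained proof of the Cont–Heidari bounds for causal quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cont and Heidari constructed an adaptive causal quantizer with error at most $\varepsilon$ on every sample. They showed that its rate is within two bits per sample of the best block quantizer. For smooth sources they also bounded the excess in terms of Fisher information. We give a short proof of both bounds, with the same constants. The first follows by counting reconstruction points in an interval. The second rests on the sharp logarithmic Sobolev inequality on an interval, which the original proof quotes. We prove that inequality by a single quadratic substitution.

## 1. The theorem

Fix $\varepsilon>0$ and an integer $\omega\ge1$, and put $\Delta=2\varepsilon$. Discrete entropy $H$ and differential entropy $h$ are in nats unless bits are specified.

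**The quantizer.** We recall the scheme of [CH], called MRR there. Its state is a list of $\omega$ distinct *stored values*, ordered by age. The initial state is deterministic. A state partitions $\mathbb R$ into *cells*, each with a *code point*.

- A point within distance $\varepsilon$ of some stored value is assigned to the nearest one, with ties going to the smaller. The points assigned to a stored value form a cell, and that value is its code point.
- The remaining points form bounded open *gaps* and two open *rays*. Cut each gap from its left end, and each ray from its finite end, into cells of length $\Delta$. The last cell of a gap may be shorter. A cut belongs to the cell farther from the starting end. The code points of these cells are their *midpoints*.

At time $t$ the encoder sends the name $S_t$ of the cell containing the input $X_t$, and the decoder outputs its code point. If this is a midpoint, both sides store it and discard the oldest stored value.

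Every cell is an interval of positive length that contains its code point $c$ and lies in $[c-\varepsilon,c+\varepsilon]$. So the error never exceeds $\varepsilon$. Also, $S_1,\dots,S_{t-1}$ determine the partition used at time $t$.

**The benchmark.** Write $X=(X_1,\dots,X_n)$ and $S=(S_1,\dots,S_n)$. A countable Borel partition of $\mathbb R^n$ is *faithful* if each part lies in a cube $\prod_t[y_t-\varepsilon,y_t+\varepsilon]$. Let $C_n\in[0,\infty]$ be the infimum, over faithful partitions, of the entropy of the part containing $X$.

**Theorem (Cont–Heidari).** *Let $n\ge1$.*

**(a)** *If the initial stored values are at least $\varepsilon$ apart, then for every law of $X$,*
$$C_n\le H(S)\le C_n+n\ln4 .$$

**(b)** *Let $X$ have a density $f$ with $\int f|\ln f|<\infty$ and $\sqrt f\in H^1(\mathbb R^n)$. Put $J_n=4\int|\nabla\sqrt f|^2$ and $m=\lfloor3\omega/2\rfloor-1$. Then for every initial state,*
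$$h(X)-n\ln\Delta\ \le\ C_n\ \le\ H(S)\ \le\ h(X)-n\ln\Delta+\frac{2\varepsilon^2}{\pi^2}J_n+\frac{m\varepsilon}{e}\sqrt{nJ_n}.$$
*If each $X_t$ has conditional density at most $M$ given $X_1,\dots,X_{t-1}$, then $\sqrt{nJ_n}$ may be replaced by $\min\{\sqrt{nJ_n},\,2nM\}$.*

**(c)** *If the initial stored values lie in a grid $\theta+\Delta\mathbb Z$, then (b) holds with $m=0$, and (a) holds with $\ln3$ in place of $\ln4$. The constant improves to $\ln2$ if the cells are taken to be the half-open intervals $[c-\varepsilon,c+\varepsilon)$, or if every $X_t$ almost surely avoids $\theta+\varepsilon+\Delta\mathbb Z$.*

**Rates.** For a stationary source with $C_1<\infty$, taking products of partitions shows that $C_n$ is subadditive. Define, in bits per sample,
$$R_\varepsilon=\lim_n\frac{C_n}{n\ln2},\qquad R_{\rm MRR}=\limsup_n\frac{H(S)}{n\ln2}.$$
Dividing (a) by $n$ gives, for a separated initial state,
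$$0\le R_{\rm MRR}-R_\varepsilon\le2 .$$
In the last case of (c), the bound is $1$.

Now suppose (b) applies for every $n$, which implies $C_1<\infty$. Suppose also that $\mathcal J=\limsup J_n/n$ and $\bar h=\lim h(X)/(n\ln2)$ are finite. Dividing (b) by $n$ gives
$$\bar h-\log_2\Delta\ \le\ R_\varepsilon\ \le\ R_{\rm MRR}\ \le\ \bar h-\log_2\Delta+\frac{2\mathcal J\varepsilon^2}{\pi^2\ln2}+\frac{m\varepsilon\sqrt{\mathcal J}}{e\ln2}.$$
In particular, the excess rate tends to zero when $\omega\varepsilon\to0$. Under the density bound, $\sqrt{\mathcal J}$ may be replaced by $\min\{\sqrt{\mathcal J},2M\}$. For a grid, the last term disappears.

These are the main rate guarantees of [CH]: Corollary 5.2 and Theorem 5.6, with the grid bounds of Proposition 5.8 and Corollary 5.12. That paper's separate results on state dynamics and on particular sources are not treated here.

## 2. Previous proofs and what is new

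The only previous proof I know is the one in [CH].

For (a), it bounds cell widths from below and shows by cases that any three consecutive cells have total length greater than $2\varepsilon$. It then counts branches in a tree of symbol strings.

For (b), it first shows that $H(S)$ is finite, using a second overlap count and the additional hypothesis $H(\lfloor X_1\rfloor)<\infty$. It then derives an exact entropy decomposition and bounds the main term by quoting the sharp logarithmic Sobolev inequality on an interval.

That inequality is the analytic core of the theorem, and Section 7 shows that the theorem implies it. The quoted source [GMW] deduces it from the corresponding inequality on the circle. The circle inequality has been proved by Fourier expansion [W], by a variational argument [R], and by the heat semigroup [EY]. Recently Frank and Ivanisvili [FI] proved it by a cubic majorant followed by estimates on Fourier modes.

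The new steps are these.

1. **A direct proof of the sharp interval inequality** (Section 4). It uses Taylor's formula, the AM–GM inequality and the area of a disc. It needs no Fourier series, semigroup, Wirtinger inequality, existence of minimizers or smoothing.
2. **A packing proof of the four-cell bound** (Section 3). Counting code points removes the analysis of cell widths. It also extends (a) to every initial state: if the initial values are at least $\delta$ apart, with $0<\delta\le\varepsilon$, then (a) holds with $2+\lceil2\varepsilon/\delta\rceil$ in place of $4$.
3. **A termwise bound on $H(S)$** (Section 5). This removes the finiteness argument, the exact decomposition and the hypothesis $H(\lfloor X_1\rfloor)<\infty$.

Several ingredients are borrowed. The description of symbol strings by boxes and the estimates for short cells follow [CH], and the passage from intervals to boxes is the usual tensorization. The cubic Taylor majorant is Lemma 1 of [FI]. Using $a^2+b^2\ge2ab$ to produce an exact derivative is the Modica–Mortola, or Bogomolny, device. The fact that an even term in the substitution leaves the relevant area unchanged is familiar from isochronous oscillators [LL, §12].

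All these steps are carried out below. The only background we use is Jensen's inequality, the basic rules for entropy [CT], and the fact that an $H^1$ function is $H^1$ on almost every coordinate line.

## 3. Proof of (a)

A possible value $s$ of $S$ determines the successive states, and hence cells $I_1,\dots,I_n$. By induction on $t$, the inputs producing $s$ are exactly those in the box $I_1\times\dots\times I_n$. These boxes form a faithful partition. Thus $C_n\le H(S)$ for every initial state.

Let the initial values be at least $\delta$ apart, where $0<\delta\le\varepsilon$. Part (a) is the case $\delta=\varepsilon$.

**Code points are always at least $\delta$ apart.** A midpoint lies in a gap or ray, so it is more than $\varepsilon$ from every stored value. Hence the stored values remain $\delta$-separated. Two midpoints are also more than $\varepsilon$ apart: either a stored value lies between them, or they share a gap or ray, and then one of their two cells has length $2\varepsilon$.

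**A closed interval of length $2\varepsilon$ meets at most $K=2+\lceil2\varepsilon/\delta\rceil$ cells.** At most two cells contain an endpoint of the interval. Every other cell that meets it lies in its interior, and so does that cell's code point. An open interval of length $2\varepsilon$ holds at most $\lceil2\varepsilon/\delta\rceil$ points that are $\delta$-separated.

Now take any faithful partition, and let $Q$ be the part containing $X$. The value of $Q$ confines $X_t$ to an interval of length $2\varepsilon$, and the earlier symbols determine the cells at time $t$. Given both, $S_t$ has at most $K$ possible values. Therefore
$$H(S)\le H(Q)+\sum_{t=1}^nH(S_t\mid Q,S_1,\dots,S_{t-1})\le H(Q)+n\ln K.\tag{1}$$
Take the infimum over faithful partitions. For $\delta=\varepsilon$ we have $K=4$. $\qquad\blacksquare$

## 4. The sharp logarithmic Sobolev inequality on an interval

**Lemma.** *Let $I$ be an interval of length $\ell\in(0,\infty)$, let $0\le u\in H^1(I)$, and put $p=\int_Iu^2$. Then, with $0\ln0=0$,*
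$$\int_Iu^2\ln u^2-p\ln\frac p\ell\ \le\ \frac{2\ell^2}{\pi^2}\int_I(u')^2.\tag{2}$$

*Proof.* By rescaling the variable we may take $I=[0,\pi]$. We may assume that $u$ is continuous and not identically zero. Put
$$\chi(\tau)=1+\tau-\frac{\tau^2}{6},\qquad\text{so that}\quad\chi'(\tau)=1-\frac\tau3\ge\frac23\quad\text{on }[-1,1].$$
The ratio $\chi(-r)/\chi(r)$ equals $1$ at $r=0$ and is negative at $r=1$. So it equals $\min u/\max u$ for some $r\in[0,1)$. Both sides of (2) are homogeneous of degree two in $u$. After multiplying $u$ by a constant, we can therefore write
$$u=\chi(z),\qquad\text{where }z\in H^1(I)\text{ has range exactly }[-r,r].$$
We show that $2\int z^2$ lies between the two sides of (2).

*The left side.* The function $u^2\ln u^2-u^2+1$ has fourth derivative $-4/u^2<0$ with respect to $u$. It therefore lies below its cubic Taylor polynomial at $u=1$. With $v=u-1=z(1-z/6)\le z$, this gives
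$$u^2\ln u^2-u^2+1\ \le\ 2v^2\Big(1+\frac v3\Big)\ \le\ 2z^2\Big(1-\frac z6\Big)^2\Big(1+\frac z3\Big)\ \le\ 2z^2 .$$
The last step is AM–GM for three positive numbers with sum $3$. Integrate, and use $p\ln(p/\pi)\ge p-\pi$. The left side of (2) is thus at most $2\int z^2$.

*The right side.* Almost everywhere,
$$(u')^2+(r^2-z^2)\ \ge\ 2|u'|\sqrt{r^2-z^2}\ =\ 2\Big(1-\frac z3\Big)\sqrt{r^2-z^2}\;|z'| .$$
Since $z$ takes both values $-r$ and $r$, integration over $[0,\pi]$ gives
$$\int(u')^2+\pi r^2-\int z^2\ \ge\ 2\int_{-r}^{r}\Big(1-\frac\tau3\Big)\sqrt{r^2-\tau^2}\,d\tau\ =\ \pi r^2 .$$
In the last integral the odd term vanishes, and what remains is the area of a disc. Hence $2\int z^2\le2\int(u')^2$, which is the right side of (2). $\qquad\blacksquare$

## 5. Proof of (b)

**The lower bound.** A part $B$ of a faithful partition has volume at most $\Delta^n$. If its probability is $p>0$, Jensen's inequality gives $\int_Bf\ln f\ge p\ln(p/\Delta^n)$. Summing over the parts gives $h(X)-n\ln\Delta\le C_n$.

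**The upper bound.** Fix a string $s$ of probability $p>0$. Let $B$ be its box, with side lengths $\ell_1,\dots,\ell_n\le\Delta$. Let $Y$ have density $g=f/p$ on $B$, and write $Y_{-t}$ for its coordinates other than $Y_t$. The entropies below are finite, because $B$ is bounded and $g\ln g$ is integrable. We have
$$-h(Y)\ \le\ -\sum_th(Y_t\mid Y_{-t})\ \le\ \sum_t\Big(-\ln\ell_t+\frac{2\Delta^2}{\pi^2}\int_B(\partial_t\sqrt g)^2\Big).$$
The first inequality is the chain rule together with the fact that conditioning reduces entropy. The second is (2), applied to $\sqrt g$ on almost every line in direction $t$ and integrated over the other coordinates.

Since $-p\,h(Y)=\int_Bf\ln f-p\ln p$, multiplying by $p$ gives
$$-p\ln p\ \le\ -\int_Bf\ln(\Delta^nf)+\frac{2\Delta^2}{\pi^2}\int_B|\nabla\sqrt f|^2+p\sum_t\ln\frac{\Delta}{\ell_t}.$$
Sum over $s$. This is legitimate because the first term on the right is absolutely summable and every other term is nonnegative. If $L_t$ denotes the length of the cell used at time $t$, we obtain
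$$H(S)\ \le\ h(X)-n\ln\Delta+\frac{2\varepsilon^2}{\pi^2}J_n+\sum_t\mathbb E\ln\frac{\Delta}{L_t}.\tag{3}$$

**The short cells.** Only *short* cells, those of length less than $\Delta$, contribute to the last sum. Every state has at most $m$ of them. To see this, let $k$ pairs of consecutive stored values be less than $\Delta$ apart. A stored value has a short cell only if it belongs to such a pair, which accounts for at most $\min\{2k,\omega\}\le k+\omega/2$ cells. There are at most $\omega-1-k$ gaps, each with at most one short cell. The total is at most $3\omega/2-1$.

Let $q_t$ be the conditional density of $X_t$, given either $X_1,\dots,X_{t-1}$ or all of $X_{-t}$. Either conditioning fixes the partition at time $t$. A cell of length $\ell$ has conditional probability at most $\ell\|q_t\|_\infty$, and $\ell\ln(\Delta/\ell)\le\Delta/e$. Therefore
$$\sum_t\mathbb E\ln\frac{\Delta}{L_t}\ \le\ \frac{2m\varepsilon}{e}\sum_t\mathbb E\|q_t\|_\infty.\tag{4}$$

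With the first conditioning, the optional density bound gives $\sum_t\mathbb E\|q_t\|_\infty\le nM$.

For the second, note that on almost every line in direction $t$, the function $f$ is absolutely continuous and vanishes at both infinities. Its maximum on that line is at most half its total variation. Hence
$$\mathbb E\|q_t\|_\infty=\int\sup_{x_t}f\;dx_{-t}\ \le\ \frac12\int|\partial_tf|=\int\sqrt f\,|\partial_t\sqrt f|\ \le\ \|\partial_t\sqrt f\|_2 .$$
By Cauchy–Schwarz, the sum over $t$ is at most $\frac12\sqrt{nJ_n}$. Inserting these two bounds into (4) and (3) proves (b). $\qquad\blacksquare$

## 6. Proof of (c)

If the stored values lie in $\theta+\Delta\mathbb Z$, the length of every gap is a multiple of $\Delta$. The code points are then exactly the grid points, and the cells are the intervals of length $\Delta$ centred on them. This property persists under updates. No cell is short, so the last sum in (3) vanishes.

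An open interval of length $\Delta$ contains at most one grid point, so the count in Section 3 gives (1) with $K=3$. A closed interval of length $\Delta$ meets exactly two half-open grid cells, so with that convention (1) holds with $K=2$. If the inputs almost surely avoid the cell boundaries, the two conventions almost surely produce the same symbols. $\qquad\blacksquare$

## 7. Sharpness

This section is not needed for the proof.

**The overlap constants.** The following examples are from [CH]. Take $\varepsilon=1$, stored values $0,\ 2.1,\ 3.1$, and $X_1$ uniform on $\{0.99,\,1.05,\,2,\,2.61\}$. Then $C_1=0$ and $H(S_1)=\ln4$, so (a) is sharp for $n=1$. For a grid, independent inputs uniform on the two points $\theta+\varepsilon\pm\varepsilon/2$ give $C_n=0$ and $H(S)=n\ln2$ for every $n$.

**The theorem implies the Lemma.** Take $n=1$ and the grid with cells $[j\Delta,(j+1)\Delta)$. The upper bound in (b) with $m=0$ is then exactly the sum over cells of inequality (2) for $\sqrt f$.

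Given a nonzero $0\le u\in H^1(0,\Delta)$, extend it to $N$ consecutive cells by reflection. Bring it linearly to zero on one further cell at each end, and let $f$ be the normalized square of the result. By homogeneity, the normalizing constant cancels from the summed inequality. Each inner cell then contributes the two sides of (2) for $u$, and the end cells contribute $O(1)$. Dividing by $N$ and letting $N\to\infty$ yields (2).

Thus any proof of the theorem with these constants also proves the sharp interval inequality.
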